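\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\oh}{\overline{h}}
\newcommand{\uh}{\underline{h}}
\newcommand{\oE}{\overline{E}}
\newcommand{\uE}{\underline{E}}
\newcommand{\val}{\mathrm{val}}

\title{The Exact Step-size Threshold for Fictitious Play\\ in Zero-sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much separation of timescales is needed by the fictitious play dynamics of Sayin, Parise, and Ozdaglar in zero-sum stochastic games with discount factor $\gamma$. The players update beliefs on the opponent with step sizes $\alpha_c$ and beliefs on $Q$-functions with step sizes $\beta_c$. Convergence was known when $\beta_c/\alpha_c\to0$. We prove that it holds whenever $\limsup\beta_c/\alpha_c\le(1-\gamma)/(2\gamma)$, and that this constant is optimal for every $\gamma$. For the classical weights $\alpha_c=1/(c+1)$ and any larger ratio, we construct a game in which every state is visited infinitely often and the beliefs fail to converge under every tie-breaking rule. In particular, the single-timescale dynamics $\alpha_c=\beta_c=1/(c+1)$ converge in all games if and only if $\gamma\le1/3$.
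\end{abstract}

\noindent\textbf{Key words.} stochastic games, fictitious play, $Q$-learning, single-timescale learning

\noindent\textbf{AMS subject classifications.} 91A15, 91A26, 68T05

\section{Introduction}

Fictitious play is the basic example of a myopic learning rule that reaches equilibrium in zero-sum matrix games \cite{Robinson,Harris}. In a stochastic game \cite{Shapley}, a player must learn both how the opponent behaves and what each state is worth. Errors in either estimate affect the other.

Sayin, Parise, and Ozdaglar \cite{SPO} introduced an uncoupled rule that learns both. They proved that it converges in zero-sum stochastic games when the second estimate is updated infinitely more slowly than the first. This condition excludes the most obvious rule, in which both estimates are plain averages. We ask whether the condition is needed.

\subsection{Contributions}

We study the model-based dynamics of \cite{SPO} without modification. The answer is governed by the number
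\[
\rho_*:=\frac{1-\gamma}{2\gamma}.
\]
Theorem~\ref{thm:pos} replaces the hypothesis $\beta_c/\alpha_c\to0$ of \cite[Theorem 4.3]{SPO} by $\limsup\beta_c/\alpha_c\le\rho_*$. Convergence is exact, the boundary case is included, and the bound does not depend on the numbers of states and actions.

Theorem~\ref{thm:neg} shows that convergence can fail at every larger ratio, for every discount factor. The counterexample uses the classical empirical frequencies, has deterministic transitions, and does not rely on tie-breaking. Thus no fixed positive ratio works for all discount factors.

\subsubsection{Challenges}

When the ratio is positive, the auxiliary games move while the players track them, and they are not zero-sum. We handle both effects with one quantity, the sum of the two players' value estimates. Both estimates are asymptotically optimistic, so this sum also bounds the speed of the $Q$-functions. One pass through the updates multiplies it by at most $\gamma(1+2\rho)$, where $\rho$ is the ratio.

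For the converse, we have to attain this factor and sustain it along an actual path of play. We build a state that amplifies errors by almost $\gamma(1+2\rho)$, provided that its successors become optimistic at prescribed moments. A tree of such states has arbitrarily large gain, which pays for closing a feedback loop. The timing is supplied by one further state, at which fictitious play executes a register machine.

\subsection{Related Works}

The closest work is \cite{SPO}, which builds on the continuous-time two-timescale dynamics of Leslie, Perkins, and Xu \cite{LPX}. Later convergence results for this family in zero-sum games keep the timescales separated. They cover payoff-based learning \cite{SZLBO,DAS}, player-dependent step sizes \cite{SC}, and synchronous updates \cite{SZO}. The finite-sample analysis in \cite{Chen} holds the value estimates fixed during an inner loop.

Baudin and Laraki \cite{BL1} allow a single timescale in identical-interest games. For zero-sum ergodic games, they study smooth fictitious play with a common continuation payoff \cite{BL2}. With a constant ratio, they obtain convergence to \emph{approximate} regularized equilibria, with an error proportional to the ratio. We are not aware of an earlier exact convergence theorem for the dynamics of \cite{SPO} at a positive ratio, or of an earlier example of non-convergence for them in a discounted zero-sum game with all states visited infinitely often.

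Our convergence proof uses Harris's computation of the derivative of the duality gap \cite{Harris}, which \cite{SPO} adapted to non-zero-sum auxiliary games. It also uses the passage to continuous time of \cite{BHS} and the asymptotic optimism observed by Sayin and Cetiner \cite{SC}.

Replicator dynamics are known to simulate computation \cite{AFP,Hirota}. Our encoding of a register machine resembles the Waterfall Model \cite{Waterfall}, in which the smallest of several counters selects a vector to add to all of them. The resulting motion of the beliefs is similar to that in Moon's examples \cite{Moon}. Those examples show that fictitious play need not converge to a single equilibrium even with one state. We therefore state convergence to the \emph{set} of equilibria.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:fp} describe the games and the dynamics, and Section~\ref{sec:main} states the results. Section~\ref{sec:limit} contains a lemma used in both proofs, which occupy Sections~\ref{sec:pos} and~\ref{sec:neg}. Section~\ref{sec:example} illustrates the amplification numerically, and Section~\ref{sec:end} lists what remains open.

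\section{Stochastic Games}\label{sec:model}

A zero-sum stochastic game has a finite set $S$ of states and a discount factor $\gamma\in(0,1)$. At state $s$, player 1 chooses a row $a$ and player 2 chooses a column $b$ from finite sets.\footnote{These sets may depend on $s$. Duplicating actions makes them independent of $s$ and does not affect our results, which hold for all tie-breaking rules.} Player 2 pays $r(s,a,b)$ to player 1, and the next state is drawn from $p(\cdot|s,a,b)$. Each player maximizes the expected discounted sum of her payoffs.

\subsection{Auxiliary Stage-games}

Write $\val$ for the minimax value of a matrix. Shapley \cite{Shapley} proved that the equations
\[
Q_*(s,a,b)=r(s,a,b)+\gamma\sum_{s'}p(s'|s,a,b)\,v_*(s'),\qquad v_*(s)=\val\,Q_*(s)
\]
have a unique solution. A stationary profile $(x,y)$ is an equilibrium from every initial state exactly when $(x(s),y(s))$ is a saddle point of the matrix $Q_*(s)$ for every $s$. We denote the set of these profiles by $\Pi_*$.

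\section{Fictitious Play in Stochastic Games}\label{sec:fp}

We express both players' estimates as payoffs to player 1. At each state, player 1 holds a belief $y$ on the column and a matrix $\oQ$. Player 2 holds a belief $x$ on the row and a matrix $\uQ$. Set
\[
\oh_a=(\oQ y)_a,\qquad \uh_b=(x^T\uQ)_b,\qquad U=\max_a\oh_a,\qquad L=\min_b\uh_b,\qquad g=U-L.
\]
We display the state $s$ and the stage $k$ only when needed. In the notation of \cite{SPO}, $(x,y)=(\hat\pi^1,\hat\pi^2)$, $(\oQ,\uQ)=(\hat Q^1,-\hat Q^2)$ and $(U,L)=(\hat v^1,-\hat v^2)$.

At the $c$th visit to $s$, where $c\ge1$, the players choose $a\in\arg\max\oh$ and $b\in\arg\min\uh$. With $e_a$ denoting a unit vector, they update
\begin{equation}\label{eq:fp}
\begin{aligned}
x&\leftarrow x+\alpha_c(e_a-x),&\qquad \oQ&\leftarrow\oQ+\beta_c(\overline f-\oQ),\\
y&\leftarrow y+\alpha_c(e_b-y),& \uQ&\leftarrow\uQ+\beta_c(\underline f-\uQ).
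\end{aligned}
\end{equation}
The \emph{targets} are the matrices
\[
\overline f=r(s,\cdot)+\gamma\sum_{s'}p(s'|s,\cdot)U(s'),\qquad
\underline f=r(s,\cdot)+\gamma\sum_{s'}p(s'|s,\cdot)L(s'),
\]
evaluated before the update. Nothing changes at the other states. By induction, all entries remain bounded in absolute value by the larger of $\max|r|/(1-\gamma)$ and the largest absolute initial entry.

We say that the dynamics \emph{converge} if $\oQ_k\to Q_*$, $\uQ_k\to Q_*$, and the distance from $(x_k,y_k)$ to $\Pi_*$ tends to zero.

\section{Main Result}\label{sec:main}

The first assumption is the one made in \cite{SPO}. The second weakens their step-size condition.

\begin{assumption}\label{as:visit}
Almost surely, the play returns to every state infinitely often.
\end{assumption}

\begin{assumption}\label{as:step}
The step sizes lie in $(0,1]$ and satisfy $\alpha_c\to0$, $\sum_c\beta_c=\infty$, and $\limsup_c\beta_c/\alpha_c\le\rho_*$.
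\end{assumption}

\begin{theorem}\label{thm:pos}
Under Assumptions~\ref{as:visit} and~\ref{as:step}, the dynamics \eqref{eq:fp} converge almost surely in every zero-sum stochastic game, for all initial beliefs and tie-breaking rules.
\end{theorem}

The proof is pathwise and uses only that every state is updated infinitely often. It therefore also covers synchronous updates. The next theorem shows that $\rho_*$ cannot be increased.

\begin{theorem}\label{thm:neg}
Let $\gamma\in(0,1)$ and $\alpha_c=1/(c+1)$, and let $\beta_c\in(0,1)$ satisfy
\[
\rho_*<\liminf_c\beta_c/\alpha_c\le\limsup_c\beta_c/\alpha_c<\infty.
\]
There exist a zero-sum stochastic game with discount factor $\gamma$ and deterministic transitions, an initial state, initial beliefs, and $G>0$ with the following properties. Under every tie-breaking rule, each state is visited infinitely often, $\oQ_k\not\to Q_*$, and some state $s$ satisfies
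\[
\max_a\,\big(Q_*(s)\,y_k(s)\big)_a\ge v_*(s)+G\quad\text{for infinitely many }k.
\]
\end{theorem}

Since $\rho\le\rho_*$ is equivalent to $\gamma\le1/(1+2\rho)$, the two theorems give the following characterization.

\begin{corollary}
Let $\alpha_c=1/(c+1)$ and $\beta_c\in(0,1)$, with $\sum_c\beta_c=\infty$ and $\beta_c/\alpha_c\to\rho<\infty$. Assumption~\ref{as:visit} guarantees convergence in all zero-sum stochastic games with discount factor $\gamma$, from all initial beliefs, if and only if $\gamma\le1/(1+2\rho)$. For $\beta_c=\alpha_c$, the condition is $\gamma\le1/3$.
\end{corollary}

\section{On the Limits of Local Updates}\label{sec:limit}

A \emph{segment} is a finite sequence of consecutive updates at one state. Its \emph{duration} is the sum of the step sizes $\alpha_c$ that it uses. We parametrize a segment by the partial sums of these step sizes and interpolate the iterates linearly.

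\begin{lemma}\label{lem:limit}
Fix the numbers of rows and columns. Consider a sequence of segments whose durations tend to $T>0$ and whose largest step size tends to zero. Suppose that their entries, targets, and ratios $\beta_c/\alpha_c$ are uniformly bounded. Then a subsequence converges uniformly to a Lipschitz path $(x,y,\oQ,\uQ)$ on $[0,T]$. For almost every $t$, the vectors $\mathbf a=x+\dot x$ and $\mathbf b=y+\dot y$ are probability vectors, and
\begin{equation}\label{eq:gap}
\dot g=-g+\mathbf a^T(\oQ-\uQ)\mathbf b+\mathbf a^T\dot{\oQ}\,y-x^T\dot{\uQ}\,\mathbf b.
\end{equation}
\end{lemma}

\begin{proof}
The interpolations are uniformly Lipschitz, so the Arzel\`a--Ascoli theorem gives a convergent subsequence. By \eqref{eq:fp}, $\mathbf a$ is the weak limit of the step functions recording the rows played. Hence it is a probability vector almost everywhere.

If row $a$ does not maximize $\oh(t)$ in the limit, then it is not played near $t$ in late segments. Thus $\mathbf a(t)$ is supported on maximizing rows for almost every $t$.

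At an interior time where $U$ and all $\oh_a$ are differentiable, a maximizing row satisfies $\dot{\oh}_a=\dot U$, because $U-\oh_a$ has a minimum there. Therefore
\[
\dot U=\mathbf a^T\dot{\oQ}\,y+\mathbf a^T\oQ(\mathbf b-y)=\mathbf a^T\dot{\oQ}\,y+\mathbf a^T\oQ\mathbf b-U.
\]
In the same way, $\dot L=x^T\dot{\uQ}\,\mathbf b+\mathbf a^T\uQ\mathbf b-L$. Subtracting gives \eqref{eq:gap}.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}: Convergence up to the Threshold}\label{sec:pos}

The proof has three steps: $i)$ both players become optimistic, $ii)$ the gap $g$ bounds the size and speed of their errors, and $iii)$ the gap vanishes.

Fix a path on which every state is visited infinitely often. Put $\oE=\oQ-Q_*$ and $\uE=Q_*-\uQ$. Their updates have the targets
\[
\gamma\sum_{s'}p(s'|s,\cdot)\big(U(s')-v_*(s')\big)\quad\text{and}\quad \gamma\sum_{s'}p(s'|s,\cdot)\big(v_*(s')-L(s')\big).
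\]
Since $\sum\beta_c=\infty$, the limit points of an entry lie between the lower and upper limits of its target. The same holds for $\oE+\uE$.

\subsection{Step $i)$ Asymptotic optimism}

Let $m=\liminf_k\min_s(U_k(s)-v_*(s))$, which is finite. Every entry of $\oE$ has lower limit at least $\gamma m$. Moreover,
\[
U(s)\ge\val\,\oQ(s)\ge v_*(s)+\min_{a,b}\oE(s,a,b).
\]
Hence $m\ge\gamma m$, so $m\ge0$. The same argument applies to $v_*-L$.

\subsection{Step $ii)$ Bounding the errors and their speed}

Let $\Gamma=\limsup_k\max_sg_k(s)$. We have $g=(U-v_*)+(v_*-L)$, and both summands are asymptotically nonnegative. Thus, entrywise and up to terms tending to zero, the two targets are nonnegative and have sum at most $\gamma\Gamma$. The same follows for $\oE$ and $\uE$.

Choose a state $s$ with $\limsup_kg_k(s)=\Gamma$. Assumption~\ref{as:step} implies $\sum\alpha_c=\infty$. We can therefore choose later and later segments at $s$ whose durations tend to $1$ and whose terminal gaps tend to $\Gamma$. Lemma~\ref{lem:limit} gives a limit path on $[0,1]$ with $g(0)\le\Gamma=g(1)$. Entrywise, it satisfies
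\begin{equation}\label{eq:bounds}
\oE\ge0,\quad\uE\ge0,\quad\oE+\uE\le\gamma\Gamma,\quad
\dot{\oE}\le\rho_*(\gamma\Gamma-\oE),\quad\dot{\uE}\le\rho_*(\gamma\Gamma-\uE).
\end{equation}
For the last two bounds, one update increases $\oE$ by at most $\beta_c(\gamma\Gamma+o(1)-\oE)$. We may take the bracket to be nonnegative, so $\beta_c$ can be replaced by $(\rho_*+o(1))\alpha_c$. Summing over subintervals and passing to the limit gives the bound for $\oE$. The bound for $\uE$ is symmetric.

\subsection{Step $iii)$ Closing the loop}

By \eqref{eq:gap} and \eqref{eq:bounds}, almost everywhere,
\[
\dot g+g=\mathbf a^T(\oE+\uE)\mathbf b+\mathbf a^T\dot{\oE}\,y+x^T\dot{\uE}\,\mathbf b
\le\gamma\Gamma+\rho_*\gamma\Gamma+\rho_*\gamma\Gamma=\Gamma.
\]
Integration gives $\Gamma=g(1)\le e^{-1}g(0)+(1-e^{-1})\Gamma\le\Gamma$. Each of the three terms therefore attains its bound almost everywhere. In particular, $\mathbf a^T\dot{\oE}\,y=\rho_*\gamma\Gamma$.

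By \eqref{eq:bounds}, at almost every time some entry of $\oE$ then equals zero and has derivative $\rho_*\gamma\Gamma$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence $\Gamma=0$.

It follows that $U_k,L_k\to v_*$ and $\oQ_k,\uQ_k\to Q_*$. Every limit point $(x,y)$ of the beliefs satisfies
\[
\max_a(Q_*(s)y(s))_a=v_*(s)=\min_b(x(s)^TQ_*(s))_b\quad\text{for all }s,
\]
so it belongs to $\Pi_*$. \qed

\section{Proof of Theorem~\ref{thm:neg}: Non-convergence beyond the Threshold}\label{sec:neg}

The game consists of \emph{working states}, a \emph{hub}, and a chain
\[
z=z_0\to z_1\to\dots\to z_J\to\text{hub}
\]
of states with one action pair and payoff zero. A transition from the hub to a working state is a \emph{call}. Every other visit to a working state is \emph{incidental}.

Step $i)$ defines the working states, which are leaves and amplifiers. Steps $ii)$ and $iii)$ analyze these two types. Step $iv)$ gives a schedule of calls that prevents convergence. Step $v)$ constructs a hub that makes exactly these calls, and ensures that
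\begin{equation}\label{eq:null}
|U(z)|,\ |L(z)|\le\epsilon/8\quad\text{at all times},
\end{equation}
where $\epsilon$ is a tolerance chosen below. We assume both facts until then.

Every state will have a row $0$ with nonnegative payoffs and a column $0$ with nonpositive payoffs. Hence $v_*=0$ and $Q_*=r$. Initially, $\uQ=r$ everywhere and $\oQ\ge r$ in row $0$. Induction gives, at all times,
\begin{equation}\label{eq:sign}
U\ge0\ge L,\qquad\overline f\ge r\ge\underline f.
\end{equation}
The \emph{weight} $n$ of a state is one plus the number of its past visits. Since $\alpha_c=1/(c+1)$, the vector $nx$ is the initial belief plus the sum of the unit vectors of the rows played, and likewise for $ny$.

\subsection{Step $i)$ The working states}

Fix $\rho_*<\rho'<\rho<\liminf\beta_c/\alpha_c$ and $\bar\rho\ge\max\{1,\sup\beta_c/\alpha_c\}$. Put
\[
\kappa=\gamma(1+2\rho')>1,\qquad G=\frac{1-\gamma}{2\kappa},\qquad \mu=\frac{\gamma G(1-e^{-\rho/4})}{8}.
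\]
Choose $D\ge2$ so large that $\gamma^D\le\mu/4$ and $H_0\le\mu/4$, where $H_j=G\kappa^{(j-D)/2}$. Choose $T$ with $\kappa(1-3e^{-T})>\sqrt\kappa$. For a small $\delta>0$, put
\[
N=\lceil T/\delta\rceil+1,\quad \xi=\delta^2,\quad\theta=\bar\rho\delta,\quad
\lambda_0=1,\quad\lambda_j=\gamma\lambda_{j-1}+3\theta.
\]
Then $\lambda_D\le\mu/2$. After $\delta$, we choose a small $\epsilon$, then a large $T_1$, and then a small $\eta\le\epsilon/8$. Constants in $O(\epsilon)$ depend only on $\gamma$ and $\bar\rho$.

The working states form $R\ge3$ disjoint copies of a tree, indexed modulo $R$. States of level $0$ are leaves. States of levels $1,\dots,D$ are amplifiers, each of which is positive or negative. The root is a positive amplifier of level $D$. A leaf counts as both positive and negative.

\paragraph{Leaves.} A leaf has actions $0,1$ for each player and payoff matrix
\[
\begin{pmatrix}0&\eta\\-\mu&-2\mu\end{pmatrix}.
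\]
For a leaf of tree $m$, the entry $(1,0)$ leads to the root of tree $m-1$, called its \emph{source}. The other entries lead to $z$.

\paragraph{Amplifiers.} A positive amplifier of level $j$ has positive children $C,P_1,\dots,P_{N-1}$ and negative children $M_1,\dots,M_{N-1}$, all of level $j-1$. Put $P_N=M_N=z$ and
\[
H=H_{j-1},\qquad q=\kappa H,\qquad d=\gamma\rho'H.
\]
Each player has actions $0,\dots,N$. The payoffs and transitions are
\[
\begin{array}{l|cccccc}
\text{entry }(a,b)&a=b=0&a>b=0&a>b\ge1&0=a<b&1\le a<b&a=b\ge1\\\hline
\text{payoff}&0&-\xi&q&\xi&-\theta&d\\
\text{successor}&z&P_a&P_a&M_b&M_b&C
\end{array}
\]
A negative amplifier is obtained by exchanging the players: transpose the table, negate the payoffs, and reverse the signs of the children. All payoffs at working states have absolute value at most $(1-\gamma)/2$.

\paragraph{Terminology.} Let $\gamma'=(1+\gamma)/2$.
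\begin{itemize}
\item A state is \emph{quiet} if $U\le\epsilon$ and $L\ge-\epsilon$.
\item A working state is \emph{at rest} if $x_0,y_0\ge1-\epsilon$ and all entries of $\oQ,\uQ$ are within $\gamma'\epsilon$ of $r$. It is then quiet, by the bound on the payoffs.
\item A positive state of level $j$ is \emph{charged} if $U\ge H_j$ and $L\ge-\lambda_j$. A negative one is charged if $L\le-H_j$ and $U\le\lambda_j$.
\end{itemize}

\paragraph{Procedures.} A \emph{run of length $t$} is a batch of consecutive calls to one state, with duration within $\epsilon$ of $t$. To \emph{discharge} a working state, run it for length $T_1$. To \emph{charge} a leaf, run it for length $1/2$. To charge an amplifier of either sign, proceed recursively.
\begin{enumerate}
\item Charge $C$, and run the amplifier for length $T_1$.
\item For $i=1,\dots,N-1$: charge $P_i$ and $M_i$, run the amplifier for length $\delta$, and discharge $P_i$ and $M_i$. We call this run \emph{phase $i$}.
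\item Discharge $C$.
\end{enumerate}

Steps $ii)$ and $iii)$ use the following conditions, which Step $iv)$ verifies.
\begin{itemize}
\item[(S1)] At working states, $-1\le\uQ\le r\le\oQ\le1$ entrywise.
\item[(S2)] Their weights exceed a large constant $n_0$. In particular, $\rho\alpha_c\le\beta_c$ and $\alpha_c\le\epsilon$.
\item[(S3)] Between successive re-initializations of its tree (called armings in Step $iv)$), the incidental visits to a state have total duration at most $\epsilon':=\epsilon/(8(1+\bar\rho))$.
\item[(S4)] Whenever a leaf is visited, its source has $L\ge-\mu/2$.
\end{itemize}
We will use three consequences of these conditions.

First, one visit changes each $\oh_a$ and $\uh_b$ by at most $2(1+\bar\rho)\alpha_c$. Incidental visits therefore change $U$ and $L$ by at most $\epsilon/4$ in total.

Second, if the successor of an entry has $U\ge w$ for duration $t$, then that entry satisfies
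\begin{equation}\label{eq:rise}
\oQ\ge r+\gamma w(1-e^{-\rho t}).
\end{equation}
The symmetric statement holds for $\uQ$.

Third, an entry with a quiet successor comes within $\gamma'\epsilon$ of $r$ after a duration depending only on $\epsilon,\gamma,\rho$. It stays there while the successor is quiet.

\subsection{Step $ii)$ The leaves}

A leaf converts a charged source into a temporary error of its own, while rarely visiting the source.

\begin{lemma}\label{lem:leaf}
The following hold for every leaf.
\begin{itemize}
\item[(a)] Before its weight exceeds $n$, it plays $(1,0)$ at most $2\eta n/\mu+1$ times.
\item[(b)] If it is at rest and its source is charged, then charging it gives $U\ge H_0+\epsilon$ and $L\le-H_0-\epsilon$. Discharging it afterwards gives $U\le\epsilon/2$ and $L\ge-\epsilon/2$.
\item[(c)] There is $T_2$, depending on $\epsilon$ and $\eta$, such that calls of total duration at least $T_2$ with a quiet source leave it at rest.
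\end{itemize}
\end{lemma}

\begin{proof}
Both entries of row $0$ lead to $z$, so $\uQ(0,1)-\uQ(0,0)=\eta$. By (S1) and (S4), $\uQ(1,0)-\uQ(1,1)\in[\mu/2,2]$. Hence
\begin{equation}\label{eq:leaf}
\eta x_0-2x_1\le\uh_1-\uh_0\le\eta-\mu x_1/2.
\end{equation}
Column $0$ can thus be played only when $x_1\le2\eta/\mu$. Since $nx_1$ counts the past plays of row $1$, this proves (a).

For (b), let $t$ be the elapsed duration of the charging run. For $t\ge1/4$, inequality \eqref{eq:rise} gives $\oQ(1,0)\ge7\mu$. Also $y_0\ge1-\epsilon-t\ge1/2-2\epsilon$. Thus
\[
\oh_1\ge7\mu y_0-2\mu y_1\ge2\mu>\eta+\epsilon\ge\oh_0.
\]
Row $1$ is played for duration at least $1/4-2\epsilon$, so the run ends with $x_1\ge1/5$. At that time $U\ge2\mu$ and $L\le\uh_1\le\eta-2\mu/5\le-\mu/3$. These bounds suffice because $H_0\le\mu/4$.

Throughout the discharge, $x_1\ge\frac15e^{-2(T_1+2\epsilon)}>2\eta/\mu$, since $\eta$ is chosen after $T_1$. So column $1$ is played throughout, and $y_0\le e^{-t}$ after duration $t$ of the discharge. Once $y_0\le\mu/2$, we have $\oh_1\le y_0-(2\mu-\epsilon)y_1<0\le\oh_0$. Row $0$ is then played and $x_1$ decays exponentially. At the end, $U=\oh_0\le\eta+\epsilon/8$ and $L\ge-x_1-\epsilon/8$. This proves (b) for a large $T_1$ that does not depend on $\eta$.

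For (c), all entries first come within $\gamma'\epsilon$ of $r$. Row $0$ is then strictly dominant, so $x_1$ decays. Once $x_1<\eta/3$, column $0$ is played by \eqref{eq:leaf}, and $y_1$ decays as well.
\end{proof}

\subsection{Step $iii)$ The amplifiers}

By symmetry, we treat only positive amplifiers.

\begin{lemma}\label{lem:rest}
Suppose that the children of an amplifier are quiet. If the amplifier is at rest, it plays $(0,0)$ and remains at rest. Otherwise, discharging it brings it to rest.
\end{lemma}

\begin{proof}
The entry $(0,0)$ is a strict saddle point of $r$ with margin $\xi$. It is therefore the unique pair of best responses whenever $x_0,y_0\ge1-\xi/8$ and all entries are within $\epsilon$ of $r$. Playing it preserves these conditions. This proves the first claim.

During a discharge, all entries come within $\gamma'\epsilon$ of $r$ after a bounded duration. After a further duration $\log(1/\epsilon)$, we have $g\le(5+4\bar\rho)\epsilon$, provided that $n_0$ is large. Otherwise, Lemma~\ref{lem:limit} would apply to a sequence of violating segments. Their limit would satisfy $g(0)\le2$ and $\dot g\le-g+(2+4\bar\rho)\epsilon$, and would end with $g\le(4+4\bar\rho)\epsilon$, a contradiction.

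On the other hand,
\[
g\ge\oh_0-\uh_0\ge\xi(1-y_0)+\xi(1-x_0)-2\epsilon.
\]
For small $\epsilon$, we obtain $x_0,y_0\ge1-\xi/8$. From then on $(0,0)$ is played, and the amplifier reaches rest if $T_1$ is large enough.
\end{proof}

The next lemma is where $\kappa>1$ is used.

\begin{lemma}\label{lem:charge}
Suppose that an amplifier of level $j$ and all its descendants are at rest, and that the source of its leaves stays charged. After the charging procedure, the amplifiers below it are at rest and the leaves below it are quiet. Moreover,
\[
U\ge(ry)_N\ge H_j+\epsilon,\qquad L\ge-\lambda_j+\epsilon.
\]
\end{lemma}

\begin{proof}
We use induction on $j$, starting from Lemma~\ref{lem:leaf}(b). We will see that no child is visited before its own charge begins. The induction hypothesis then applies to each child. By (S3), the child stays charged until its discharge. It is quiet afterwards, by Lemmas~\ref{lem:leaf}(b) and~\ref{lem:rest} and (S3).

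\emph{The initial run.} Only the entries $(a,a)$ with $a\ge1$ have a successor that is not quiet. They receive probability at most $\epsilon$ in every $\oh_a$ and $\uh_b$, so $(0,0)$ is played throughout. For large $T_1$, inequality \eqref{eq:rise} gives
\[
\oQ(a,a)\ge d+\gamma H-\epsilon\qquad(a\ge1).
\]
This bound persists during all phases.

\emph{No action larger than $i$ is played in phase $i$.} Let $t\le\delta+\epsilon$ be the elapsed duration of phase $i$, and suppose that the claim has held so far. Each belief puts mass at most $\epsilon$ on actions larger than $i$, and at most $t+\epsilon$ on action $i$. Fix $l>i$. The states $P_l$ and $M_l$ have been quiet throughout.

For $b<i$, the entries $(i,b)$ and $(l,b)$ have the same payoff, and \eqref{eq:rise} applies to the first. Also, $d+\gamma H-q=-\gamma\rho'H$. Hence
\[
\oh_i-\oh_l\ge(1-t)\gamma H(1-e^{-\rho t})-t\gamma\rho'H-O(\epsilon).
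\]
Similarly, $(a,i)$ and $(a,l)$ have the same payoff for $a<i$, while $\uQ(i,l)-\uQ(i,i)\ge-\theta-d-\epsilon$. Hence
\[
\uh_l-\uh_i\ge(1-t)\gamma H(1-e^{-\rho t})-t(\gamma\rho'H+\theta)-O(\epsilon).
\]
Put $\omega=\gamma H_0(\rho-\rho')/2$. For small $\delta$, these inequalities give
\begin{equation}\label{eq:lead}
\min\{\oh_i-\oh_l,\ \uh_l-\uh_i\}\ge\omega t-O(\epsilon).
\end{equation}

At the start of phase $i$, action $i-1$ beats every larger action by at least $\xi/2$, for both players. For $i=1$, this follows from the saddle point. For $i>1$, it follows from \eqref{eq:lead} at the end of the preceding phase, since $\xi=\delta^2$.

This advantage remains positive for $t<t_0:=\xi/(8(1+\bar\rho))$. For $t\ge t_0$, the right-hand side of \eqref{eq:lead} is positive because $\epsilon$ is small. In both cases, no action larger than $i$ is a best response. The claim follows by induction over the visits. It also shows that $P_l$ and $M_l$ are not visited prematurely.

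\emph{Column $0$ is rarely played.} The successor of an off-diagonal entry is quiet except during one phase. Thus every such entry satisfies
\begin{equation}\label{eq:off}
\uQ\ge r-\theta-O(\epsilon).
\end{equation}
It follows that $\uh_0\ge-\xi-\theta(1-x_0)-O(\epsilon)$. Since $\uQ\le r$, we also have $\uh_N\le\xi-\theta(1-x_0)+O(\epsilon)$. Combining these bounds with \eqref{eq:lead} for $l=N$ gives
\[
\uh_0-\uh_i\ge\omega t-2\xi-O(\epsilon).
\]
So column $0$ is played for duration at most $3\xi/\omega+\epsilon$ in each phase. After the last phase,
\[
y_0\le e^{-(N-1)(\delta-\epsilon)}+N(3\xi/\omega+\epsilon)\le2e^{-T},
\]
because $N\xi\to0$ as $\delta\to0$.

\emph{The final values.} Since $\oQ\ge r$ and $y_N\le\epsilon$,
\[
U\ge(ry)_N\ge q(1-2e^{-T}-\epsilon)-\xi\ge\sqrt\kappa\,H+\epsilon=H_j+\epsilon.
\]
By \eqref{eq:off}, the off-diagonal entries of $\uQ$ are at least $-2\theta-O(\epsilon)$. The diagonal entries are at least $-\max\{\epsilon,\gamma\lambda_{j-1}\}$. Hence $L\ge\min\uQ\ge-\lambda_j+\epsilon$.
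\end{proof}

\subsection{Step $iv)$ The schedule}

We choose even integers $W_0,\dots,W_D$ below. To \emph{arm} tree $m$, call each of its level-$j$ states $2^mW_j$ times, leaves first. Trees $m$ and $m+R$ consist of the same states, and the index only determines the numbers of calls.

The numbers of calls in later runs are fixed by the following rule. After runs of total length $t$, a level-$j$ state of tree $m$ has received $2^m\langle W_je^t\rangle$ calls, counting those of the arming. Here $\langle\cdot\rangle$ rounds to a nearest even integer.

The schedule starts by arming trees $0,\dots,R-1$, with the calls to the root of tree $0$ made first. We call this the \emph{preparation}. It continues with rounds $m=1,2,\dots$, each consisting of three operations:
\begin{equation}\label{eq:round}
\text{charge root }m;\qquad\text{discharge root }m-1;\qquad\text{arm tree }m-1+R.
\end{equation}

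\paragraph{The preparation.} Working states start with $x=y=e_0$ and $\oQ=\uQ=r$, with two exceptions.

At root $0$, the initial value of $\oQ(0,0)$ is $I:=2G/\prod_{c\le W_D}(1-\beta_c)$. This state plays $(0,0)$ during its $W_D$ calls and ends with $U\in[2G,2G+\epsilon/8]$ and $L\ge-\epsilon/8$.

At each leaf of tree $1$, the initial value of $\oQ(1,0)$ is $-\mu-2\gamma G(1-\pi)/\pi$, where $\pi=\prod_{c\le2W_0}(1-\beta_c)$. During the leaf's $2W_0$ calls, this entry increases to a value in $[-\mu,-\mu+\epsilon/8]$. Thus the leaf also plays only $(0,0)$.

All other working states have quiet successors and play $(0,0)$. After the preparation, root $0$ is charged with margin $\epsilon$ and every other working state is at rest. Condition (S1) holds, and \eqref{eq:sign} and the bound on the payoffs preserve it.

\paragraph{The rounds.} At the start of round $m$, the following invariant holds. Root $m-1$ is charged, the other amplifiers of its tree are at rest, and the leaves of its tree are quiet. All other trees are at rest.

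Lemma~\ref{lem:charge} shows that the first operation in \eqref{eq:round} charges root $m$. Lemma~\ref{lem:rest} shows that the second brings root $m-1$ to rest. During the third, the relevant source is root $m-2$, which is at rest because $R\ge3$. Lemma~\ref{lem:leaf}(c) brings the leaves to rest, provided that the arming lasts long enough. The amplifiers then remain at rest. This restores the invariant.

After a call, the play moves down a tree until it reaches $z$ or passes from a leaf to its source. From the source, it moves to $z$ or to a child. That child is an amplifier at rest, because $D\ge2$, and it moves to $z$. Hence every call returns to the hub. Leaves are visited only while their source is charged or at rest, which gives (S4).

\paragraph{The weights.} It remains to verify (S2), (S3), and the durations of the runs and armings. Put $F=\exp(2T_1+N\delta+1)$, and let $\nu$ be the number of leaves in a tree.

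Consider a level-$j$ state, from the arming of tree $m$ until the next arming of the same tree. We claim that its weight exceeds its number of calls in this period by at most $\epsilon'2^mW_j$. In particular, its weight is at most $2F2^mW_j$. We prove this together with the invariant above, by induction over the stages. The excess has three contributions.
\begin{itemize}
\item The weight before the arming is at most $2F2^{m-R}W_j$, or is $1$ in the preparation.
\item If $j<D$, the number of visits from the parent is at most the parent's weight, hence at most $2F2^mW_{j+1}$.
\item If $j=D$, Lemma~\ref{lem:leaf}(a) bounds the number of visits from the leaves of tree $m+1$ by $\nu(8F\eta2^mW_0/\mu+1)$.
\end{itemize}
First fix large integer ratios $W_j/W_{j+1}$. Then choose $\eta$ small, and finally choose $W_D\ge n_0$ and $R$ large. Each contribution is then at most $\epsilon'2^mW_j/3$, which proves the claim. This order of choices is consistent because $F$ and $\nu$ do not depend on $\eta$.

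Condition (S2) now holds after the preparation. Incidental visits occur only after a state has received its arming calls, so each has step size at most $1/(2^mW_j)$. This gives (S3).

Consecutive visits raising the weight from $n_1$ to $n_2$ have duration $\log(n_2/n_1)+O(1/n_1)$. Therefore every run has duration within $\epsilon$ of its length. Each arming after the preparation has duration at least $\log(2^R/(2F))-1$, which exceeds $T_2$ for large $R$.

\subsection{Step $v)$ The hub}

All batches of calls have even size, so the schedule has the form $s_1,s_1,s_2,s_2,\dots$. It is determined by finitely many integers and the doubling from round to round. In particular, the sequence $s_1,s_2,\dots$ is computable.

We use the universality of register machines \cite{Minsky}. Every computable sequence over a finite alphabet is printed by a finite program acting on finitely many nonnegative integer registers $X_i$, initially zero. We may use the following two types of instruction.
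\begin{itemize}
\item An \emph{increment} adds one to a register, possibly prints a letter, and passes control to a specified instruction.
\item A \emph{branch} adds one to a register if it is zero and subtracts one otherwise. It passes control to one of two instructions accordingly.
\end{itemize}
The usual test-and-decrement is a branch followed, in the zero case, by a second branch. By inserting increments of an unused register, we ensure that no instruction passes control to itself. Fix such a program that prints $s_1,s_2,\dots$.

\paragraph{The columns.} The hub has a column $0$, one column for each increment, and a \emph{zero} and a \emph{nonzero} column for each branch. A configuration of the program determines a \emph{correct} column: that of the current instruction and, for a branch, of the applicable case.

Encode a configuration by a vector $K$ indexed by the columns. Put $K_0=0$. For $b\ne0$, put $K_b=-2$ if $b$ belongs to the current instruction, and $K_b=6$ otherwise. Add $2X_i-1$ if $b$ is the zero column of a branch on register $i$. The correct column is then the unique minimizer of $K$.

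Executing an instruction with correct column $b$ adds a vector $2\Delta_b$ to $K$, where $\Delta_b$ depends only on $b$. It equals $4$ on the columns of this instruction, $-4$ on those of the next, and $0$ elsewhere, plus the change of the register on that register's zero columns. Two properties follow.
\begin{itemize}
\item[(K1)] $\Delta_b(b)\ge\Delta_b(b')+1$ for all $b'\ne b$. For a branch, the two columns receive $5$ and $4$ in the zero case, and $3$ and $4$ in the nonzero case.
\item[(K2)] Column $0$ is the unique minimizer of $K+\Delta_b$. This vector averages two consecutive codes, so its other coordinates are at least $1$.
\end{itemize}

\paragraph{The rows.} The values $U$ at the working states and at $z$ lie in $[0,B]$, where $B=1+I$. Put $\sigma=2(1+2\bar\rho)B$, and let $K^0$ encode the initial configuration. The hub has a row $0$, a row $\star$, and a row $b$ for each column $b\ne0$, with payoffs
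\[
r(0,b')=0,\qquad r(\star,b')=6\sigma(K^0_{b'}-7),\qquad
r(b,b')=\sigma-6\sigma\big(\Delta_b(b)-\Delta_b(b')\big).
\]
By (K1), every payoff outside row $0$ is at most $-5\sigma$, except for $r(b,b)=\sigma$. If the instruction of column $b$ prints $s$, then row $b$ leads to $s$. All other rows lead to $z$. The game starts at the hub, with $x=e_\star$, $y=e_0$, and $\oQ=\uQ=r$ there.

\begin{lemma}\label{lem:hub}
Under every tie-breaking rule, the calls made by the hub are $s_1,s_1,s_2,s_2,\dots$.
\end{lemma}

\begin{proof}
The successor depends only on the row. Hence $\oQ(a,b)=r(a,b)+w_a$ with $w_a\in[0,B]$, and $\uQ-r$ is also constant along rows. As long as row $\star$ is not played, player 2 therefore minimizes the vector
\[
K^0+\sum_{b\ne0}(\text{number of past plays of row }b)\,\Delta_b,
\]
which we call her score.

For player 1, put
\[
\Phi_a=n(\oh_a-\oh_0)=\sum_bny_b\,r(a,b)+n(w_a-w_0).
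\]
One visit changes $nw_a$ by $w_a+(n+1)\beta_n(\gamma U-w_a)$, where $U$ is evaluated at the successor. This number lies in $[-\bar\rho B,(1+\bar\rho)B]$. So playing column $b$ changes $\Phi_a$ by $r(a,b)$, up to an error of at most $\sigma/2$. If $b\ne0$, it raises $\Phi_b$ by an amount in $[\sigma/2,3\sigma/2]$. It lowers every $\Phi_a$ with $a\notin\{0,b\}$ by at least $9\sigma/2$.

Suppose that $\Phi_a<0$ for all $a\ne0$, and that the score encodes a configuration with correct column $b$. This holds initially. The pair $(0,b)$ is played until player 1 switches to row $b$, which happens after finitely many visits and with $\Phi_b\in[0,3\sigma/2]$.

The pair $(b,b)$ is then played once, leaving $\Phi_b\in(0,3\sigma]$. By (K2), the next pair is $(b,0)$, after which $\Phi_b<0$. Row $b$ has been played exactly twice, so the score now encodes the next configuration. The supposition holds again, and the lemma follows by induction.
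\end{proof}

\paragraph{Completing the proof.} Initialize the chain with $\oQ=\uQ=0$. By Section~\ref{sec:fp}, all values in the game are bounded by a constant $B'$ that does not depend on $J$. Induction along the chain gives $|U(z)|,|L(z)|\le\gamma^{J+1}B'$. A large $J$ therefore ensures \eqref{eq:null}.

Every state is visited infinitely often, since every tree is armed infinitely often. By Lemma~\ref{lem:charge}, the root of tree $1$ satisfies $(Q_*y)_N=(ry)_N\ge H_D=G$ in every round $m\equiv1\pmod R$, whereas $v_*=0$. Finally, each charge of a leaf gives $\oQ(1,0)\ge Q_*(1,0)+8\mu$, so $\oQ_k\not\to Q_*$. \qed

\section{An Illustrative Example}\label{sec:example}

Take $\gamma=1/2$ and $\alpha_c=\beta_c=1/(c+1)$. The ratio is $1$, while $\rho_*=1/2$. With $\rho'=3/4$, an amplifier whose children have errors of size $H$ has $q=5H/4$ and $d=3H/8$. We neglect terms that vanish with $\delta$ and $\epsilon$.

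When $(i,i)$ is played, player 1 values it at $d+H/2=7H/8$, whereas a later row would earn $q$. Row $i$ therefore loses ground at rate $3H/8$. At the same time, the charged child $P_i$ raises her estimate of row $i$ at rate $H/2$, so she does not move ahead. Player 2 faces the same two rates. Her columns remain exploitable by $5H/4$, which exceeds the error $H$ supplied by the children.

For comparison, the experiment in \cite{SPO} uses $\gamma=0.8$. At that discount factor, $\beta_c=\alpha_c/8$ always converges under Assumption~\ref{as:visit}, while $\beta_c=\alpha_c/7$ can fail.

\section{Concluding Remarks}\label{sec:end}

Under the sole requirement that every state be visited infinitely often, the largest safe ratio of step sizes for the model-based dynamics of \cite{SPO} is exactly $(1-\gamma)/(2\gamma)$.

The counterexample is large, starts from specially chosen beliefs, and visits its states at very unequal frequencies. The following questions are not settled here: $(i)$ whether the threshold is larger for irreducible games or for synchronous updates, where Theorem~\ref{thm:pos} still applies; $(ii)$ whether the same threshold is sharp for other fixed weights, such as $\alpha_c=(c+1)^{-2/3}$; $(iii)$ what happens when $\beta_c/\alpha_c$ is unbounded; and $(iv)$ what the threshold is for the model-free dynamics of \cite{SPO}.

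\begin{thebibliography}{99}

\bibitem{AFP} G. P. Andrade, R. Frongillo, and G. Piliouras, \emph{No-regret learning in games is Turing complete}, arXiv:2202.11871, 2022.

\bibitem{BL1} L. Baudin and R. Laraki, \emph{Fictitious play and best-response dynamics in identical interest and zero-sum stochastic games}, ICML, PMLR 162 (2022), pp. 1664--1690.

\bibitem{BL2} L. Baudin and R. Laraki, \emph{Smooth fictitious play in stochastic games with perturbed payoffs and unknown transitions}, NeurIPS, 2022; arXiv:2207.03109.

\bibitem{BHS} M. Bena\"im, J. Hofbauer, and S. Sorin, \emph{Stochastic approximations and differential inclusions}, SIAM J. Control Optim., 44 (2005), pp. 328--348.

\bibitem{Chen} Z. Chen, K. Zhang, E. Mazumdar, A. Ozdaglar, and A. Wierman, \emph{A finite-sample analysis of payoff-based independent learning in zero-sum stochastic games}, NeurIPS, 2023; arXiv:2303.03100.

\bibitem{DAS} A. S. Donmez, Y. Arslantas, and M. O. Sayin, \emph{Actor-dual-critic dynamics for zero-sum and identical-interest stochastic games}, arXiv:2602.00606, 2026.

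\bibitem{Harris} C. Harris, \emph{On the rate of convergence of continuous-time fictitious play}, Games Econom. Behav., 22 (1998), pp. 238--259.

\bibitem{Hirota} D. Hirota, \emph{When basin probabilities become noncomputable in replicator dynamics}, arXiv:2612.02944, 2026.

\bibitem{LPX} D. S. Leslie, S. Perkins, and Z. Xu, \emph{Best-response dynamics in zero-sum stochastic games}, J. Econom. Theory, 189 (2020), 105095.

\bibitem{Minsky} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Moon} J. Moon, \emph{Zero-sum fictitious play cannot converge to a point}, arXiv:2604.07544, 2026.

\bibitem{Robinson} J. Robinson, \emph{An iterative method of solving a game}, Ann. of Math., 54 (1951), pp. 296--301.

\bibitem{SC} M. O. Sayin and K. A. Cetiner, \emph{On the heterogeneity of independent learning dynamics in zero-sum stochastic games}, L4DC, 2022; arXiv:2112.06181.

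\bibitem{SPO} M. O. Sayin, F. Parise, and A. Ozdaglar, \emph{Fictitious play in zero-sum stochastic games}, SIAM J. Control Optim., 60 (2022); arXiv:2010.04223.

\bibitem{SZLBO} M. O. Sayin, K. Zhang, D. S. Leslie, T. Ba\c{s}ar, and A. Ozdaglar, \emph{Decentralized Q-learning in zero-sum Markov games}, NeurIPS, 2021.

\bibitem{SZO} M. O. Sayin, K. Zhang, and A. Ozdaglar, \emph{Fictitious play in Markov games with single controller}, arXiv:2205.11389, 2022.

\bibitem{Shapley} L. S. Shapley, \emph{Stochastic games}, Proc. Natl. Acad. Sci. USA, 39 (1953), pp. 1095--1100.

\bibitem{Waterfall} ais523, \emph{The Waterfall Model}, Esolang wiki.

\end{thebibliography}
\end{document}
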